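\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Khr}{\widetilde{Kh}}
\newcommand{\D}{\mathcal D}
\newcommand{\Fil}{\mathcal F}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Hopf link factor in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Murakami, the Jones polynomial of a link vanishes at $\sqrt{-1}$ exactly when some component has odd linking number with the rest. We lift this theorem to Khovanov homology. These links are exactly those whose mod $2$ Khovanov module consists of two copies of one module, offset in bidegree by $(2,4)$ as for the Hopf link. For a knot, the reduced homology in quantum gradings $2$ modulo $4$ splits in the same way. Both results come from a new operator of bidegree $(2,4)$.
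\end{abstract}

\section{Introduction}

The values of the Jones polynomial $V_L(t)$ at a few roots of unity have a classical meaning. For each of them one can ask what structure in Khovanov homology \cite{Kh} lies behind it. The value at $1$ is accounted for by Lee's deformation \cite{Lee}, and the value at $e^{2\pi\sqrt{-1}/3}$ by Rasmussen's $E(-1)$ spectral sequence \cite{Ras,Bal}. The value at $-1$ is accounted for by the spectral sequence of Ozsv\'ath and Szab\'o \cite{OS}.

This paper is about the value at $\sqrt{-1}$, for which no such structure seems to have been known. A link is \emph{proper} if each component has even linking number with the union of the others. Murakami \cite{Mur} (see also \cite{LM}) proved that for a link of $m$ components
\begin{equation}\label{eq:Mur}
V_L(\sqrt{-1})=\begin{cases}\pm(\sqrt2)^{m-1}&\text{if $L$ is proper,}\\ 0&\text{otherwise,}\end{cases}
\end{equation}
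where the sign records the Arf invariant. So $L$ is non-proper if and only if $V_L$ is divisible by $1+t^2$, which up to a unit is the Jones polynomial of the Hopf link. Is this factor present in homology, or does it appear only after cancellation in the Euler characteristic?

We show that it is present. Let $\F=\Z/2\Z$, and let $Kh$ and $\Khr$ denote unreduced and reduced Khovanov homology over $\F$. We regard them as modules over the ring generated by one basepoint operator for each component \cite{KhPatt,HN}. The symbol $\{a,b\}$ raises the homological grading by $a$ and the quantum grading by $b$, and Poincar\'e polynomials record these gradings by $u^aq^b$.

\begin{theorem}\label{thm:main}
For an oriented link $L\subset S^3$ with a marked component, the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is not proper.
\item[(ii)] $\Khr(L)\cong W\oplus W\{2,4\}$ for some bigraded module $W$.
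\item[(iii)] $Kh(L)\cong W'\oplus W'\{2,4\}$ for some bigraded module $W'$.
\item[(iv)] The Poincar\'e polynomial of $\Khr(L)$ is divisible by $1+u^2q^4$.
\end{enumerate}
\end{theorem}

Knots are proper, but \eqref{eq:Mur} contains a vanishing statement for them too: the sum of the terms of odd degree in $V_K$ is divisible by $1+t^2$. This also holds in homology.

\begin{theorem}\label{thm:knot}
For every knot $K$ there is a bigraded vector space $W$ with
$$\bigoplus_{j\equiv2\ (\mathrm{mod}\ 4)}\Khr^{*,j}(K)\cong W\oplus W\{2,4\}.$$
\end{theorem}

The nearest earlier result is Shumakovitch's splitting $Kh\cong\Khr\{0,1\}\oplus\Khr\{0,-1\}$ of vector spaces over $\F$ \cite{Sh}, which lifts the factor $q+q^{-1}$. The offset $(2,4)$ also occurs in patterns that Watson observed for strongly invertible knots \cite{Wat}. As with Shumakovitch's splitting, the coefficients matter: Theorem~\ref{thm:knot} fails over $\Q$ for the torus knot $T(4,5)$. Such failures force torsion.

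\begin{corollary}\label{cor:torsion}
Let $\beta_{i,j}=\dim\Khr^{i,j}(L;\Q)$. Assume that $L$ is non-proper, or that $L$ is a knot and $j\equiv2\pmod4$. If $\beta_{i,j}>\beta_{i-2,j-4}+\beta_{i+2,j+4}$, then $\Khr(L;\Z)$ contains an element of order two.
\end{corollary}

There are also consequences for the Jones polynomial itself.

\begin{corollary}\label{cor:QA}
If $L$ is a non-proper quasi-alternating link, then the coefficients of $V_L(t)/(1+t^2)$ weakly alternate in sign. If $K$ is a quasi-alternating knot with $V_K=\sum a_it^i$, then $(\sum_{i\ \mathrm{odd}}|a_i|t^i)/(1+t^2)$ has nonnegative coefficients.
\end{corollary}

Both theorems follow from commutation relations. The homotopies that move a basepoint through a crossing \cite{HN} give simple square-zero operators of bidegree $(-2,-4)$: an operator $G_J$ for each sublink $J$, and an operator $F$ for a knot (Section~\ref{sec:prelim}). These homotopies were summed along a sublink by Batson and Seed \cite{BS}. Quadratic expressions in them were introduced by Gorsky, Hogancamp and Mellit \cite{GHM} for triply graded homology, and by Sano \cite{Sano} for Khovanov homology. Our main construction is an operator in the opposite direction. Throughout, $[a,b]=ab+ba$.

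\begin{theorem}\label{thm:ops}
Each connected diagram of $L$, with a basepoint on every component, gives a module endomorphism $E$ of $\Khr(L)$ of bidegree $(2,4)$ with the following properties.
\begin{enumerate}
\item[(a)] For each sublink $J$ we have $[E,G_J]=\lk(J,L\setminus J)\cdot\mathrm{id}+N_J$, where $N_J^2=0$.
\item[(b)] If $L$ is a knot, then $[E,F]$ acts on $\Khr^{*,j}(L)$ as multiplication by $j/2$.
\end{enumerate}
\end{theorem}

To find $E$ we replace the Khovanov complex by a larger filtered complex, a version of the matrix factorization complex of Rasmussen and Ballinger \cite{Ras,Bal}. We use the presentation that Cheng gave for knots in his recent proof that nontrivial knots have Khovanov $2$--torsion \cite{Cheng}, and extend it to links. Cheng's proof turns on an operator that preserves the vertices of the cube, and on its action on the first page of the spectral sequence. We write down an operator of the same degree, for any link, whose action on the first page is zero. Its next term is $E$.

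The results account for the vanishing statements in \eqref{eq:Mur}. They do not give a homological formula for the sign, and we do not prove that $E$ is independent of the diagram.

\medskip
\noindent{\bf Outline:} Section~\ref{sec:prelim} fixes conventions, defines $G_J$ and $F$, and gives examples. Section~\ref{sec:model} sets up the filtered complex, and Section~\ref{sec:E} constructs $E$. The two commutators are computed in Sections~\ref{sec:links} and~\ref{sec:knots}, where the theorems and corollaries are deduced.

\section{Preliminaries on Khovanov homology}\label{sec:prelim}

Fix a connected oriented diagram of $L=L_0\cup\dots\cup L_{m-1}$ on $S^2$, with crossings numbered $1,\dots,n$. We may assume $n\ge1$. Choose a basepoint on each component, and let $L_0$ be the marked component.

A vertex $\sigma\in\{0,1\}^n$ has \emph{height} $|\sigma|=\sum\sigma_i$ and determines a resolution with $k(\sigma)$ unmarked circles. Let $C_\sigma$ be the commutative $\F$--algebra with one square-zero generator, or \emph{dot}, for each unmarked circle. The dot of the marked circle is zero. A merge identifies two dots, and a split multiplies by the sum of the two new dots. These maps define the differential $\delta_1$ of the reduced complex $C=\bigoplus C_\sigma$.

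Up to the usual overall shifts, $1\in C_\sigma$ has bidegree $(|\sigma|,|\sigma|+k(\sigma))$, and a dot has bidegree $(0,-2)$. The homology of the unknot lies in bidegree $(0,0)$, and the graded Euler characteristic is $V_L$ with $q=-t^{1/2}$.

Multiplication by the dot at the basepoint of $L_j$ is a chain map $X_j$. This makes $\Khr(L)$ a module over $\F[X_1,\dots,X_{m-1}]/(X_1^2,\dots,X_{m-1}^2)$. Its isomorphism type is an invariant of $(L,L_0)$ by \cite[Section~2]{HN}. The unreduced module $Kh(L)$ is $\Khr(U\sqcup L)$, where $U$ is a split marked unknot.

Let $\eta_i\colon C\to C$ be the saddle map running backwards along the edges of the cube in direction $i$. It is a homotopy between the dots on the two sides of the $i$-th crossing \cite[Lemma~2.3]{HN}. The $\eta_i$ commute and square to zero. For a sublink $J$, let $S$ be the set of crossings between $J$ and $L\setminus J$, and put
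$$G_J=\sum_{i<k,\ i,k\in S}\eta_i\eta_k .$$

Traverse $L_0,\dots,L_{m-1}$ in turn, each from its basepoint, and list the crossings encountered. This gives a word in which every letter occurs twice. Put $A_{ik}=1$ if $i\ne k$ and the letters $i$ and $k$ alternate, and $A_{ik}=0$ otherwise. The matrix $A$ is symmetric with zero diagonal. For a knot, put
$$F=\sum_{i<k}A_{ik}\eta_i\eta_k .$$
Both $G_J$ and $F$ are sums of commuting square-zero maps, so $G_J^2=F^2=0$. That they commute with $\delta_1$ will come out of Sections~\ref{sec:links} and~\ref{sec:knots}.

\subsection{Examples}

Write $T=uq^2$. The reduced Poincar\'e polynomial of the positive Hopf link is $q(1+T^2)$. For $T(2,6)$, which has linking number $3$, it is
$$q^5(1+T^2+T^3+T^4+T^5+T^6)=q^5(1+T^2)(1+T^3+T^4).$$
For the proper link $T(2,4)$ it is $q^3(1+T^2+T^3+T^4)$, which has no such factor.

The rational reduced homology of $T(4,5)$ has generators in bidegrees
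$$(0,12),\ (2,16),\ (3,18),\ (4,18),\ (5,22),\ (6,20),\ (7,24),\ (8,24),\ (9,26);$$
compare \cite[Example~7.5]{Dow}. Four of these have quantum grading $2$ modulo $4$. The generators at $(3,18)$ and $(5,22)$ pair off, but those at $(4,18)$ and $(9,26)$ have no partners. So Corollary~\ref{cor:torsion} reads off the presence of $2$--torsion from the rational groups alone.

Theorem~\ref{thm:knot} does not extend as stated to all proper links. The three-component unlink, with reduced Poincar\'e polynomial $q^{-2}+2+q^2$, shows this.

\section{A filtered model for the Khovanov complex}\label{sec:model}

\subsection{Edge labels}

Let $\widehat V$ be the space of labelings of the edges of the diagram by $\F$ in which the four labels at each crossing sum to zero. It is the cycle space of a connected graph with $n$ vertices and $2n$ edges, so it has dimension $n+1$. Let $V$ be the $n$--dimensional subspace where the label at the basepoint of $L_0$ is zero. We also identify $V$ with $\widehat V/\langle\mathbf1\rangle$, where $\mathbf 1$ is the constant labeling.

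Put $R=\Sym V^*$. Each edge label is a linear form in $R$. Write $X_j$ for the label at the basepoint of $L_j$, so that $X_0=0$.

Suppose the two strands at crossing $i$ enter with labels $x,y$ and leave with labels $x',y'$ respectively. Define
$$\gamma_i=x+x'=y+y',\qquad \alpha_i=x+y'=y+x'.$$
These forms span $V^*$, because the diagram is connected. Let $\nu_i$ be $0$ at a positive crossing and $1$ at a negative one. The labels agree along the two arcs of the $\sigma_i$--smoothing exactly when
$$\ell_i=\alpha_i+(\sigma_i+\nu_i)\gamma_i$$
vanishes. The common kernel $V_\sigma\subset V$ of the $\ell_i$ is therefore the space of labelings of the unmarked circles. The algebra $C_\sigma$ is the quotient of $\Sym V_\sigma^*$ by the squares of linear forms. In particular it is a cyclic $R$--module, on which an edge label acts as a dot.

Let $m_{ij}\in\F$ be the number of times $L_j$ passes through crossing $i$.

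\begin{lem}\label{lem:labels}
We have $\sum_im_{ij}\gamma_i=0$ for each $j$, and
\begin{equation}\label{eq:alpha}
\alpha_i=\sum_jm_{ij}X_j+\sum_kA_{ik}\gamma_k .
\end{equation}
Moreover $\sum_i\alpha_i\gamma_i=0$ and $\sum_i(\alpha_i^2\gamma_i+\alpha_i\gamma_i^2)=0$.
\end{lem}

\begin{proof}
Passing through crossing $i$ changes the label by $\gamma_i$. Going once around $L_j$ gives the first identity. Hence the label entering a passage on $L_j$ is $X_j$ plus the sum of the $\gamma_k$ over all earlier letters of the whole word. Adding the two incoming labels at $i$ gives
$$x+y=\sum_jm_{ij}X_j+\gamma_i+\sum_kA_{ik}\gamma_k,$$
which is \eqref{eq:alpha}. Substitute this in the last two sums, using that squaring is additive. The terms with $X_j$ vanish by the first identity, and the others cancel in pairs because $A$ is symmetric with zero diagonal.
\end{proof}

\subsection{The complex}

For knots, the construction in this subsection is that of \cite[Section~3]{Cheng} with the Bar-Natan parameter set to zero. Let
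$$M=\bigoplus_\sigma M_\sigma,\qquad M_\sigma=R[c_1,\dots,c_n]/(c_1^2+\gamma_1,\dots,c_n^2+\gamma_n).$$
Each $M_\sigma$ is free over $R$ on the square-free monomials in the $c_i$. Derivations of $R$ act on $M$ through the coefficients in this basis.

Besides multiplication by $c_i$, we use the following $R$--linear operators. The operator $\iota_i$ deletes $c_i$ from a square-free monomial, and kills monomials not containing it. The operator $r_i$ raises $\sigma_i$ from $0$ to $1$ by the identity between the two copies of the ring, and is zero when $\sigma_i=1$. The operator $l_i$ lowers $\sigma_i$ in the same way. Set
$$e_i=c_i\iota_i,\quad \pi_i=r_il_i,\quad \omega_i=e_i+\pi_i+\nu_i,\quad b_i=c_i\omega_i,\quad \eta_i=c_il_i .$$

Operators with different indices commute. We drop the index in formulas at a single crossing. The operators $e,\pi,\omega$ are commuting idempotents, and $c,\iota$ commute with $r,l$. We have $[c,\iota]=[r,l]=1$. Each of $c,\iota,r,l$ changes the eigenvalue of $\omega$, so its commutator with $\omega$ is itself. It follows that $cr$ and $\eta$ commute with $c,\omega,b$, and that
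$$b^2=0,\qquad [b,c]=\gamma,\qquad [b,\omega]=b,\qquad [b,l]=\eta .$$

Define
$$Q=\sum_i(\alpha_ic_i+\gamma_ib_i),\qquad D=\sum_ic_ir_i,\qquad \D=Q+D .$$
Then $D^2=[Q,D]=0$, and $Q^2=\sum(\alpha_i^2\gamma_i+\alpha_i\gamma_i^2)=0$. Thus $\D^2=0$.

\begin{lem}\label{lem:table}
At each crossing, with $\Gamma=\iota(\alpha+\gamma\omega+r)+b$, we have
\begin{gather*}
[\D,c]=\gamma^2,\qquad [\D,\Gamma]=\alpha^2,\qquad [\D,b]=\alpha\gamma,\qquad [\D,\omega]=\alpha c+\gamma b,\\
[\D,\eta]=\gamma,\qquad [\D,l]=c+\gamma\eta,\qquad [\D,l\iota]=l(\alpha+\gamma\omega)+\omega+1+\nu .
\end{gather*}
\end{lem}

\begin{proof}
Only the summand $c(\alpha+\gamma\omega+r)$ of $\D$ contributes. It is a $4\times4$ matrix over $\F[\alpha,\gamma]$ with square $\alpha^2\gamma+\alpha\gamma^2$. The derivative of the matrix of $c$ with respect to $\gamma$ is $\iota$, so the two partial derivatives of the summand are $c$ and $\Gamma$. Differentiating its square gives the first two formulas. The next four are immediate from the relations above.

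For the last, $l\iota$ commutes with $\omega$, so $[c(\alpha+\gamma\omega),l\iota]=l(\alpha+\gamma\omega)$. Also $[cr,l\iota]=e\pi+(1+e)(1+\pi)=\omega+1+\nu$.
\end{proof}

Give $c_i$ \emph{weight} $1$ and linear forms weight $2$. Then $Q$ raises weight by $3$.

\begin{prop}\label{prop:vertex}
There are $R$--module isomorphisms $H(M_\sigma,Q)\cong C_\sigma$ under which $1$ has weight $n-k(\sigma)$. The operator $D$ induces $\delta_1$, and $c_il_i$ induces the map $\eta_i$ of Section~\ref{sec:prelim}.
\end{prop}

\begin{proof}
We adapt \cite[Lemma~3.1 and Proposition~3.2]{Cheng}. Identify $M_\sigma$ with $R\otimes\Lambda^*\F^n$, with $c_i$ corresponding to the $i$-th basis vector. Then $Q$ is exterior multiplication by $\ell=(\ell_1,\dots,\ell_n)$ plus contraction with the $R$--valued form
$$\theta(v)=\sum_iv_i\gamma_i(\ell_i+\gamma_i).$$
The linear map $\ell\colon V\to\F^n$ has rank $\rho=n-k(\sigma)$. Choose a basis $v^1,\dots,v^n$ of $\F^n$ whose first $\rho$ members span its image. Then $\ell=\sum_{s\le\rho}z_sv^s$ for independent linear forms $z_s$, and $R/(z)=\Sym V_\sigma^*$.

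Take the coefficient of $v^1\wedge\dots\wedge v^\rho$ and reduce modulo $(z)$. This is a chain map from $M_\sigma$ to the Koszul complex of $\theta(v^{\rho+1}),\dots,\theta(v^n)$ over $R/(z)$. Filter by weight minus three times exterior degree. Exterior multiplication preserves this quantity and contraction raises it. The map is a quasi-isomorphism on associated graded complexes, since the $z_s$ form a regular sequence. The filtration is finite in each weight, so the map is a quasi-isomorphism.

Modulo $(z)$ we have $\theta(v^s)=g_s^2$, where $g_s=\sum_iv^s_i\gamma_i\in V_\sigma^*$. The relation $Q^2=0$ reads $\sum_{s\le\rho}z_s\theta(v^s)=0$. Hence $\theta(v^s)\in(z)$, and so $g_s=0$, for $s\le\rho$. On the other hand, the $\gamma_i$ span $V_\sigma^*$, since $\alpha_i$ is a multiple of $\gamma_i$ there. So $g_{\rho+1},\dots,g_n$ is a basis of $V_\sigma^*$. The Koszul complex of their squares has homology $C_\sigma$, generated in weight $\rho$.

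In either direction along an edge of the cube, multiplication by $c_i$ induces an $R$--linear map. In the merging direction it sends $1$ to a scalar multiple of $1$, by weights. Merging and then splitting is multiplication by $\gamma_i$. This is the sum of the dots of the two circles being merged, and is nonzero. So the merge sends $1$ to $1$ and the split sends $1$ to $\gamma_i$, as required.
\end{proof}

\subsection{Passing operators to Khovanov homology}

Define the \emph{degree} on $M$ to be the weight plus twice the height. Then $\D$ is homogeneous of degree $3$. Write $\Fil^a$ for the operators that raise height by at least $a$.

At each vertex choose a homogeneous deformation retraction of $(M_\sigma,Q)$ onto $C_\sigma$. This consists of chain maps $I_0,P_0$ and a homotopy $H_0$ with $P_0I_0=1$, $1+I_0P_0=[Q,H_0]$ and $H_0I_0=P_0H_0=H_0^2=0$. Put
$$I=\sum_{s\ge0}(H_0D)^sI_0,\quad P=\sum_{s\ge0}P_0(DH_0)^s,\quad H=\sum_{s\ge0}(H_0D)^sH_0,\quad \delta=P_0DI .$$
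The sums are finite. By the homological perturbation lemma \cite{Cr}, $\delta$ is a differential on $C$, the maps $I$ and $P$ are chain maps between $(C,\delta)$ and $(M,\D)$, and
$$PI=1,\qquad 1+IP=[\D,H].$$

For an operator $\Phi$ on $M$ put $\ov\Phi=P\Phi I$, and let $\ov\Phi_s$ be the component that raises height by $s$. Suppose $\Phi\in\Fil^a$ and its component of height $a$ commutes with $Q$. Then $\ov\Phi_a$ is the map which that component induces on $H(M,Q)=C$.

By Proposition~\ref{prop:vertex}, the quantum grading on $C$ is height minus weight, up to a constant. So if $\Phi$ has degree $d$, then $\ov\Phi_s$ has bidegree $(s,3s-d)$. All quantum gradings in $C$ have the same parity. Therefore
\begin{equation}\label{eq:parity}
\ov\Phi_s=0\quad\text{unless}\quad s\equiv d\pmod 2 .
\end{equation}
For the same reason $\delta=\delta_1+\delta_3+\delta_5+\cdots$.

Expanding $[\D,\Phi H\Psi]$ gives, for any operators $\Phi$ and $\Psi$,
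\begin{equation}\label{eq:product}
\ov{\Phi\Psi}=\ov\Phi\,\ov\Psi+[\delta,\ov{\Phi H\Psi}]+\ov{[\D,\Phi]H\Psi}+\ov{\Phi H[\D,\Psi]} .
\end{equation}
For operators on $C$, we write $\simeq$ for equality up to a commutator with $\delta_1$.

\begin{lem}\label{lem:transfer}
If $Y\in\Fil^{s-2}$, then $\ov{[\D,Y]}_s\simeq0$. If $\Phi\in\Fil^a$ and $\Psi\in\Fil^{a'}$ commute with $\D$, and $s\le a+a'+2$, then $\ov{\Phi\Psi}_s\simeq(\ov\Phi\,\ov\Psi)_s$.
\end{lem}

\begin{proof}
We have $\ov{[\D,Y]}=[\delta,\ov Y]$. Since $\delta_2=0$ and $\ov Y$ has no component below height $s-2$, the component of height $s$ is $[\delta_1,\ov Y_{s-1}]$. For the second claim, apply this to $Y=\Phi H\Psi$ in \eqref{eq:product}.
\end{proof}

\section{An operator of bidegree $(2,4)$}\label{sec:E}

For $j\ge1$, let $\partial_j$ be the derivation of $R$ in the direction of the labeling that is $1$ on $L_j$ and $0$ elsewhere. Then $\partial_j\gamma_i=0$ and $\partial_j\alpha_i=m_{ij}$. So $\partial_j$ commutes with $c_i,\iota_i,r_i,l_i$, and
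\begin{equation}\label{eq:partial}
[\D,\partial_j]=\sum_im_{ij}c_i .
\end{equation}
Consider the operator
$$\Omega'=\sum_{i<k}\big(A_{ik}c_ic_k+b_ib_k\big)+\sum_i\alpha_i\omega_i+\sum_{j\ge1}X_j^2\partial_j .$$
It has degree $2$, preserves each $M_\sigma$, and commutes with every $\eta_i$.

\begin{lem}
$[\D,\Omega']=0$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:labels} and~\ref{lem:table},
\begin{align*}
\Big[\D,\sum_{i<k}A_{ik}c_ic_k\Big]&=\sum_ic_i\sum_kA_{ik}\gamma_k^2=\sum_i\alpha_i^2c_i+\sum_{i,j}m_{ij}X_j^2c_i,\\
\Big[\D,\sum_{i<k}b_ib_k\Big]&=\sum_ib_i\sum_{k\ne i}\alpha_k\gamma_k=\sum_i\alpha_i\gamma_ib_i,\\
\Big[\D,\sum_i\alpha_i\omega_i\Big]&=\sum_i\alpha_i^2c_i+\sum_i\alpha_i\gamma_ib_i .
\end{align*}
Their sum is $\sum m_{ij}X_j^2c_i$. By \eqref{eq:partial}, the last term of $\Omega'$ cancels it.
\end{proof}

In particular $\Omega'$ commutes with $Q$ and with $D$ separately. For $x\in V^*$ we have
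\begin{equation}\label{eq:Omegax}
[\Omega',x]=\sum_j(\partial_jx)X_j^2 ,
\end{equation}
which acts as zero on $C$. So $\Omega'$ induces an $R$--linear map of weight $2$ on each $C_\sigma$. This map is multiplication by a form $\lambda_\sigma\in V_\sigma^*$. The next lemma is the analogue for links of \cite[Lemma~4.2]{Cheng}.

\begin{lem}\label{lem:glue}
There is a form $\lambda\in V^*$ that restricts to $\lambda_\sigma$ for every $\sigma$. It can be chosen so that it is unaffected by crossing changes.
\end{lem}

\begin{proof}
Regard a circle of a resolution as an element of $\widehat V$, and $\lambda_\sigma$ as a form on the span $\widehat V_\sigma$ of the circles of $\sigma$ that vanishes on $\mathbf1$. Since $\Omega'$ commutes with $D$ and the $\eta_i$, it commutes with all merges. Hence $\lambda_{\sigma'}$ is the restriction of $\lambda_\sigma$ whenever $\sigma'$ comes from $\sigma$ by a merge. For a given $v\in\widehat V$, the vertices with $v\in\widehat V_\sigma$ form a subcube, if there are any. So $\lambda_\sigma(v)$ is the same at all of them. Call this value $\mu(v)$.

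Colour the faces of the diagram black and white like a checkerboard. The boundaries of the black faces are the circles of one resolution, so $\sum_{f\text{ black}}\mu(\partial f)=\mu(\mathbf1)=0$. The same holds for the white faces. The face boundaries span $\widehat V$, and the only relation among them is that their sum is zero. So there is a linear form $\lambda$ on $\widehat V$ with $\lambda(\partial f)=\mu(\partial f)$ for all $f$, and $\lambda(\mathbf1)=0$.

It remains to show that $\lambda(Z)=\mu(Z)$ for each circle $Z$ of each resolution. Choose a disk $\Delta$ bounded by $Z$. The faces in $\Delta$ that run along $Z$ all have one colour, say black. Smooth every crossing whose centre lies in $\Delta$ so that the two black corners are joined. This does not alter $Z$, since the crossings in $\Delta$ that touch $Z$ are already smoothed this way. In the new resolution the boundary of every white face in $\Delta$ is a circle. We have
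$$Z+\sum_{f\subset\Delta\text{ white}}\partial f=\sum_{f\subset\Delta\text{ black}}\partial f ,$$
and each side is a sum of circles of a single resolution. Applying $\mu$ gives $\mu(Z)=\sum_{f\subset\Delta}\mu(\partial f)=\lambda(Z)$.

Finally, the operators $Q$ and $\Omega'$ on $M_\sigma$ involve $\sigma$ and the crossing signs only through the numbers $\sigma_i+\nu_i$. These record which smoothings are oriented. So $\mu$, and hence $\lambda$, depends only on the oriented projection and its basepoints.
\end{proof}

Put $\Omega=\Omega'+\lambda$. Then $\ov\Omega_0=0$ by construction, and $\ov\Omega_1=0$ by \eqref{eq:parity}. We define
$$E=\ov\Omega_2 .$$

\begin{prop}\label{prop:E}
The operator $E$ commutes with $\delta_1$, has bidegree $(2,4)$, and induces a module endomorphism of $\Khr(L)$.
\end{prop}

\begin{proof}
The first claim is the lowest component of $[\delta,\ov\Omega]=0$. The bidegree is $(2,3\cdot2-2)$.

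Let $x\in V^*$. Each $X_j$ is a sum of forms $\alpha_i$ and $\gamma_i$. So \eqref{eq:Omegax} and Lemma~\ref{lem:table} give $[\Omega,x]=[\D,Y]$, where $Y\in\Fil^0$ is a sum of operators $\Gamma_i$ and $c_i$. Lemma~\ref{lem:transfer} with $s=2$ now gives $[E,\ov x_0]\simeq0$, and $\ov x_0$ is the action of $x$ on $C$.
\end{proof}

\section{Links with odd linking number}\label{sec:links}

\begin{proof}[Proof of Theorem~\ref{thm:ops}(a)]
The statement is symmetric in $J$ and $L\setminus J$, so we may assume that $L_0\not\subset J$. Let $\partial_J=\sum_{L_j\subset J}\partial_j$. Then $\partial_J\alpha_i=1$ exactly when $i\in S$. Also $\sum_{i\in S}\gamma_i=0$ by Lemma~\ref{lem:labels}. Define
$$\mathcal G=\sum_{i<k,\ i,k\in S}\eta_i\eta_k+\sum_{i\in S}l_i+\partial_J\ \in\Fil^{-2}.$$
The commutators of $\D$ with the three terms are
$$\sum_{i\in S}\gamma_i\eta_i,\qquad\sum_{i\in S}(c_i+\gamma_i\eta_i),\qquad\sum_{i\in S}c_i .$$
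So $[\D,\mathcal G]=0$. The lowest component of $\ov{\mathcal G}$ is $G_J$, which therefore commutes with $\delta_1$.

Put $\xi=\sum_{i\in S}\eta_i$ and $B=\sum_{k=1}^nb_k$. They commute with each other, and with $\D$ by Lemmas~\ref{lem:labels} and~\ref{lem:table}. The operator $\Omega$ commutes with the $\eta_i$, while
\begin{equation}\label{eq:Omegal}
[\Omega,l_i]=\eta_i\sum_{k\ne i}b_k+\alpha_il_i=\eta_iB+l_i(\alpha_i+\gamma_i\omega_i)
\end{equation}
and $[\Omega,\partial_J]=\sum_{i\in S}\omega_i+\partial_J\lambda$. The last formula of Lemma~\ref{lem:table} now gives
\begin{equation}\label{eq:OmegaG}
[\Omega,\mathcal G]=\kappa+\xi B+\Big[\D,\sum_{i\in S}l_i\iota_i\Big],\qquad \kappa=\partial_J\lambda+\sum_{i\in S}(1+\nu_i)\in\F .
\end{equation}

The chain map $\xi B$ lies in $\Fil^{-1}$ and has degree $0$. By \eqref{eq:parity}, the lowest possible component of $\ov{\xi B}$ is $N_J:=\ov{\xi B}_0$, so $N_J$ commutes with $\delta_1$. Since $\xi^2=0$ we have $(\xi B)^2=0$, and Lemma~\ref{lem:transfer} with $s=0$ gives $N_J^2\simeq0$.

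Apply the same lemma to \eqref{eq:OmegaG}, again with $s=0$. As $\ov\Omega$ starts in height $2$ and $\ov{\mathcal G}$ in height $-2$, we obtain
$$[E,G_J]\simeq\kappa+N_J .$$

It remains to identify $\kappa$. By Lemma~\ref{lem:glue}, changing a crossing in $S$ changes both $\kappa$ and the parity of $\lk(J,L\setminus J)$. Changing any other crossing changes neither. So it suffices to show that $\kappa=0$ for a diagram of an unlink. In that case $\Khr(L)$ lies in one homological grading, so $E$ is zero on it. Then $\kappa\cdot\mathrm{id}=N_J$ has square zero, and $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Choose a component $J$ with $\lk(J,L\setminus J)$ odd, and write $G=G_J$. Both $E$ and $G$ are module maps of $\Khr(L)$. By Theorem~\ref{thm:ops}(a), $\phi=[E,G]$ is an automorphism of bidegree $(0,0)$. It commutes with $G$ because $G^2=0$, so it restricts to an automorphism of $W=\ker G$. On $W$ we have $GE=\phi$. Hence the sequence
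$$0\longrightarrow W\longrightarrow\Khr(L)\overset{G}{\longrightarrow}W\{2,4\}\longrightarrow0$$
is exact, and it is split by $E\phi^{-1}$. This proves (ii). Applying the result to the non-proper link $U\sqcup L$ gives (iii), and (ii) clearly implies (iv).

Conversely, (iii) implies that $(q+q^{-1})V_L$ is divisible by $1+q^4$, and so does (iv). Hence either condition gives $V_L(\sqrt{-1})=0$, and $L$ is non-proper by \eqref{eq:Mur}.
\end{proof}

\begin{rem}
By the Krull--Schmidt theorem, the bigraded module $W$ is determined up to isomorphism by $\Khr(L)$. It is therefore an invariant of $(L,L_0)$. Its Euler characteristic is $V_L(t)/(1+t^2)$.
\end{rem}

\section{Knots and the quantum grading modulo four}\label{sec:knots}

For a knot, the operator $\Omega$ is $R$--linear. Also $\alpha_i=\sum_kA_{ik}\gamma_k$, so the $\gamma_i$ form a basis of $V^*$. Write $\nabla_i=\partial/\partial\gamma_i$, and let $B=\sum b_i$ as before. Define
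$$\Phi=\sum_{i<k}A_{ik}\eta_i\eta_k+\sum_il_i\omega_i\ \in\Fil^{-2}.$$

\begin{lem}\label{lem:knot}
We have $[\D,\Phi]=B$ and $[\Omega,\Phi]=\Theta+[\D,Y]$. Here $Y\in\Fil^{-1}$, and $\Theta$ preserves vertices and weights and satisfies $[\Theta,x]=x$ for all $x\in V^*$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:table},
$$[\D,l\omega]=(c+\gamma\eta)\omega+l(\alpha c+\gamma b)=b+\alpha\eta .$$
The first sum in $\Phi$ contributes $\sum\alpha_i\eta_i$, so $[\D,\Phi]=B$.

Next, $[\Omega,\omega_i]=c_i\sum_kA_{ik}c_k+b_i\sum_{k\ne i}b_k$. Combine this with \eqref{eq:Omegal}. The terms involving $b_k$ cancel because $l_ib_i=\eta_i\omega_i$, leaving
$$[\Omega,\Phi]=\sum_i\Big(\eta_i\sum_kA_{ik}c_k+\alpha_il_i\omega_i\Big).$$
On the other hand $[\D,\nabla_i]=\sum_kA_{ik}c_k+\Gamma_i$, so
$$[\D,\eta_i\nabla_i]=\gamma_i\nabla_i+\eta_i\sum_kA_{ik}c_k+\eta_i\Gamma_i .$$
At a single crossing,
$$\alpha l\omega+\eta\Gamma=l\big(\alpha(\omega+e)+\gamma\omega(e+1)\big)+e(1+\pi).$$
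The operator $l$ vanishes except where $\pi=1$, and there $e=\omega+1+\nu$. So the first term on the right equals
$$(1+\nu)\,l(\alpha+\gamma\omega)=(1+\nu)\big([\D,l\iota]+\omega+1+\nu\big).$$
The lemma follows with
\begin{align*}
Y&=\sum_i\big(\eta_i\nabla_i+(1+\nu_i)l_i\iota_i\big),\\
\Theta&=\sum_i\big(\gamma_i\nabla_i+e_i(1+\pi_i)+(1+\nu_i)(\omega_i+1)\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ops}(b) and Theorem~\ref{thm:knot}]
The lowest component of $\ov\Phi$ is $F$. Since $[\delta,\ov\Phi]=\ov B$ does not lower height, $F$ commutes with $\delta_1$. Apply \eqref{eq:product} to $\Omega\Phi$ and $\Phi\Omega$, and take components of height zero. The operators $\Omega H\Phi$, $\Phi H\Omega$ and $Y$ lie in $\Fil^{-2}$, so Lemmas~\ref{lem:transfer} and~\ref{lem:knot} give
$$[E,F]\simeq\Theta',\qquad\text{where}\quad\Theta'=P_0(\Theta+\Omega H_0B+BH_0\Omega)I_0 .$$
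In particular $\Theta'$ commutes with $\delta_1$. It also preserves vertices and weights.

We can describe $\Theta'$ without the retraction. Both $\Omega$ and $B$ induce zero on $H(M,Q)$, the latter by \eqref{eq:parity}. Given a $Q$--cycle $z$, choose $v,w$ with $Qv=\Omega z$ and $Qw=Bz$, and consider
$$\Theta z+\Omega w+Bv .$$
Taking the commutator with $\D$ in Lemma~\ref{lem:knot} gives $[\D,\Theta]=[\Omega,B]$, and hence $[Q,\Theta]=[\Omega,B]$. So this element is a $Q$--cycle. Its class does not depend on $v$ and $w$, because $\Omega$ and $B$ induce zero. If $z=Qy$, we may take $v=\Omega y$ and $w=By$, and the element is then $Q\Theta y$. So we have a well-defined map on $C$. The choices $v=H_0\Omega z$ and $w=H_0Bz$ show that it is $\Theta'$.

For $x\in V^*$ we may use $xv$ and $xw$ for the cycle $xz$. This gives $[\Theta',x]=x$.

Let $\varepsilon$ act on quantum grading $j$ as $j/2$ modulo $2$. We compare $\Theta'$ with $\varepsilon$ as in \cite[Section~4.2]{Cheng}. The operator $\varepsilon$ also commutes with $\delta_1$ and satisfies $[\varepsilon,x]=x$. So $\Theta'+\varepsilon$ is an $R$--linear map of weight zero on each cyclic module $C_\sigma$, and hence a scalar there. Every edge map of $C$ is nonzero, so these scalars agree. Thus $[E,F]$ equals $\varepsilon$ or $\varepsilon+1$ on $\Khr(K)$.

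Both $E$ and $F$ preserve the quantum grading modulo $4$. If $[E,F]=\varepsilon+1$, then $F$ is an acyclic differential on the part of $\Khr(K)$ with $j\equiv0\pmod4$, so this part has even dimension. Its Euler characteristic, however, is $\frac12(V_K(1)+V_K(-1))$. This is odd, since $V_K(1)=1$ and $V_K(-1)=\Delta_K(-1)\equiv1\pmod4$, where $\Delta_K$ is the Conway-normalized Alexander polynomial. Therefore $[E,F]=\varepsilon$.

It follows that $F$ is acyclic on the part with $j\equiv2\pmod4$. Theorem~\ref{thm:knot} holds with $W$ the kernel of $F$ on that part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
If $\Khr(L;\Z)$ has no element of order two, then the homology has the same dimension over $\F$ and over $\Q$ in each bidegree. Let $w_{i,j}=\dim W^{i,j}$, with $W$ from Theorem~\ref{thm:main} or Theorem~\ref{thm:knot}. Then
$$\beta_{i,j}=w_{i-2,j-4}+w_{i,j}\le\beta_{i-2,j-4}+\beta_{i+2,j+4},$$
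contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:QA}]
By Manolescu and Ozsv\'ath \cite{MO}, the reduced homology of a quasi-alternating link is supported on a single line $j-2i=\text{constant}$. So the coefficients of its Jones polynomial are the dimensions of the homology groups, with alternating signs. The space $W$ is supported on the same line, and the two claims follow from Theorems~\ref{thm:main} and~\ref{thm:knot}.
\end{proof}

\end{document}
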